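# A short proof of the Recchia–Teta theorem on wave packets emerging from a spherical wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recchia and Teta studied a spherical wave interacting with $N$ harmonic oscillators. They showed that it evolves freely, apart from explicit wave packets of size $\varepsilon^2$ emerging from the oscillators and an error $O(\varepsilon^3)$. We give a short, self-contained proof that uses neither stationary phase nor an expansion of the second Born term. It requires less of the potential and nothing of the relative positions of the oscillators.

## 1. The theorem

### The model

We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $\tilde f(\xi)=(2\pi)^{-d/2}\int_{\mathbb R^d} e^{-i\xi\cdot x}f(x)\,dx$, and
$$\|f\|_{W^{4,1}_s}=\sum_{|\alpha|\le4}\|\langle\cdot\rangle^s\partial^\alpha f\|_{L^1(\mathbb R^3)} .$$
The normalized Hermite functions on $\mathbb R^3$ are $\phi_n$, $n\in\mathbb N_0^3$, and $|n|=n_1+n_2+n_3$.

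Fix a speed $v_0>0$, points $a_1,\dots,a_N\in\mathbb R^3\setminus\{0\}$ and a real potential $V$. The model of [RT] is the evolution $e^{-itH^\varepsilon/\varepsilon^2}$ on $L^2(\mathbb R^{3(N+1)})$, where
$$H^\varepsilon=-\frac{\varepsilon^4}{2}\Delta_R+\sum_{j=1}^N\frac1{2\varepsilon}\big(-\varepsilon^4\Delta_{r_j}+|r_j-a_j|^2\big)+\varepsilon^2\sum_{j=1}^NV\Big(\frac{R-r_j}{\varepsilon}\Big).$$
We make the unitary change of variables $R=\varepsilon x$, $r_j=a_j+\varepsilon y_j$, and put
$$k=v_0/\varepsilon,\qquad \tau_j=|a_j|/v_0,\qquad e_j=a_j/|a_j|,\qquad b_j=a_j/\varepsilon=k\tau_je_j .$$
Up to a common scalar phase, the free and the interacting evolutions become $U_0(t)=e^{-itH_0}$ and $U(t)=e^{-it(H_0+\sum_jV_j)}$, where
$$H_0=-\tfrac12\Delta_x+\varepsilon^{-1}K,\qquad K=\tfrac12\sum_j(-\Delta_{y_j}+|y_j|^2-3),\qquad V_j=V(x-b_j-y_j).$$
The initial state is $\Psi_0=\psi(x)\chi(y)$, with $\chi(y)=\prod_j\phi_0(y_j)$ and
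$$\psi(x)=\frac{\mathcal N_\varepsilon}{\varepsilon\,\pi^{3/4}}\,e^{-|x|^2/2}\int_{S^2}e^{iku\cdot x}\,du .$$
The normalization constant is $\mathcal N_\varepsilon=\frac{v_0}{4\pi}(1-e^{-k^2})^{-1/2}$.

The packet emerging from the $j$-th oscillator is
$$P_j=\sum_{n\in\mathbb N_0^3}P_{n,j}(x)\,\phi_n(y_j)\prod_{l\ne j}\phi_0(y_l).$$
Here, with $\nu=|n|/v_0$, $x_\parallel=e_j\cdot x$, $x_\perp=x-x_\parallel e_j$ and $g_n=\tilde V\cdot\widetilde{\phi_n\phi_0}$,
$$
\begin{aligned}
P_{n,j}(x)={}&-\frac{8i\pi^{9/4}\mathcal N_\varepsilon}{v_0^3\tau_j^2}\,e^{ik\nu\tau_j+i\nu^2\tau_j/2}\;e^{-i|x_\perp|^2/(2\tau_j)}\,g_n\Big(-\frac{x_\perp}{\tau_j}-\nu e_j\Big)\\
&\times e^{-(x_\parallel-\nu\tau_j)^2/2+i(k-\nu)x_\parallel}.
\end{aligned}\tag{1}
$$

**Theorem 1.** *Suppose that $M:=\|\tilde V\|_{W^{4,1}_2}<\infty$, and let $t>\max_j\tau_j$. Then for all $\varepsilon>0$,*
$$\Big\|U(t)\Psi_0-U_0(t)\Psi_0-\varepsilon^2\sum_{j=1}^NU_0(t)P_j\Big\|\le C\,(1+M)\,M\,\varepsilon^3,$$
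*where $C$ depends only on $t$, $v_0$, $N$ and $|a_1|,\dots,|a_N|$.*

### Previous work and what is new

The problem goes back to Mott's explanation of tracks in a cloud chamber [Mo]. Dell'Antonio, Figari and Teta [DFT] treated two atoms in second-order perturbation theory. Finco and Teta [FiT] obtained a full expansion in a one-dimensional model. The monograph [FT] gives an account of the subject.

The best previous result I know for the present model is [RT, Theorem 2.1]. It gives the expansion above, with error $C(t)\|\tilde V\|_{W^{4,1}_4}\varepsilon^3$, under two hypotheses:

* **(A)** $\tilde V\in W^{4,1}_4$.
* **(B)** The distances $|a_j|$ are pairwise distinct, and so are the directions $e_j$.

I know of no proof other than the original one. It expands the first two Born terms in oscillator eigenfunctions, which produces oscillatory integrals in six and ten variables. It then cuts the sphere of directions into caps. Five separate terms are estimated by stationary or non-stationary phase, after the eigenfunction series have been resummed.

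The proof below replaces all of this by one approximation of the source term in Duhamel's formula. The same approximation gives the packets and controls all repeated scattering. Excited states appear only in the final computation, which identifies (1). Hypothesis (B) is removed, the constant is uniform in the directions $e_j$, and the weight in (A) drops from 4 to 2. In particular, Theorem 1 contains [RT, Theorem 2.1].

Two details matter when comparing the statements.

1. Definition 2.1 in the arXiv version of [RT] prints $+|n|v_0e_j$ in the argument of $g_n$. This is a misprint. The derivation in Section 5 there gives $-|n|v_0^{-1}e_j$, as in (1); see the critical point (5.11).
2. The constant $C(t)$ of [RT] depends on $V$ (see Proposition 3.3 there), as does our $C(1+M)$. This is unavoidable. Otherwise we could replace $V$ by $\lambda V$, divide by $\lambda$ and let $\lambda\to\infty$, obtaining $\|\sum_jP_j\|=O(\varepsilon)$. But for $N=1$ and Gaussian $V$, the ratio $\|P_1\|/\mathcal N_\varepsilon$ is a positive constant.

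The tools are classical. Estimate (6) below is Cook's method at high velocity, in the manner of Enss and Weder [EW]. Formula (10) is the factorization of the free propagator used by Dollard [D]. The dyadic norm in Section 3 is that of Agmon and Hörmander [AH]. Inequality (9) is of a type due to Bourgain, Pełczyński–Wojciechowski and Kolyada (see [K]), and we prove it by Maz'ya's truncation argument [Ma].

### Conventions

We take $\varepsilon\le1$, except in the last paragraph of Section 2. Constants in $\lesssim$ and $O(\cdot)$, and constants $c>0$, depend only on the parameters listed in Theorem 1. The value of $c$ may decrease from line to line.

For $|\alpha|\le4$ and $|\beta|\le2$ we have $\|\partial^\alpha(\xi^\beta\tilde V)\|_1\lesssim M$. Hence $V\in C^2$ and
$$\mathcal V(x):=\sum_{|\beta|\le2}|\partial^\beta V(x)|\lesssim M\langle x\rangle^{-4}.\tag{2}$$
We use the inequality $\langle x+x'\rangle\le\sqrt2\langle x\rangle\langle x'\rangle$ and the Galilean identity
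$$e^{is\Delta/2}(e^{ip\cdot x}f)=e^{ip\cdot x-is|p|^2/2}\,(e^{is\Delta/2}f)(x-sp).\tag{3}$$

With $X=(x,y)$, put
$$\|\Phi\|_\Sigma=\sum_{|\alpha|+|\beta|\le2}\|X^\alpha\partial_X^\beta\Phi\|.$$
The unitaries $e^{i\theta K}$ ($\theta\in\mathbb R$), $e^{is\Delta_x/2}$ ($|s|\le t$) and $e^{i|x|^2/(2\tau_j)}$ are uniformly bounded in this norm. Indeed, each conjugates the position and momentum operators into linear combinations of them with uniformly bounded coefficients.

## 2. Reduction to the source term

Let $W_j(s)=U_0(-s)V_jU_0(s)$ and $W=\sum_jW_j$.

The free wave is a spherical shell of thickness $O(1)$. It crosses an oscillator with amplitude $O(k^{-1})$ in a time $O(k^{-1})$. What it produces is localized and again has speed about $k$, so a further collision costs another factor $k^{-1}$. The following proposition, proved in Section 4, describes the first collision.

**Proposition 2.** *For each $j$ there is a function $S_j:\mathbb R\to L^2(\mathbb R^{3(N+1)})$ such that*

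* **(a)** $\displaystyle\int_{\mathbb R}\big\|1_{[0,t]}(s)\,W_j(s)\Psi_0-S_j(s)\big\|\,ds\lesssim Mk^{-3}$,
* **(b)** $\displaystyle\int_{\mathbb R}\big\|e^{-ike_j\cdot x}S_j(s)\big\|_\Sigma\,ds\lesssim Mk^{-2}$,
* **(c)** $\displaystyle-i\int_{\mathbb R}S_j(s)\,ds=\varepsilon^2P_j$.

**Proof of Theorem 1.** The unitaries $\Omega(s)=U_0(-t)U(t-s)U_0(s)$ satisfy Duhamel's formula
$$\Omega(s)\Phi=\Phi-i\int_s^t\Omega(\sigma)W(\sigma)\Phi\,d\sigma .\tag{4}$$
For $0\le\sigma\le t$ and any $j,l$, (3) and (2) give
$$
\begin{aligned}
\|W_l(\sigma)e^{ike_j\cdot x}\Phi\|&=\|V(x-y_l+k\sigma e_j-b_l)\,U_0(\sigma)\Phi\|\\
&\lesssim M\langle k\sigma e_j-b_l\rangle^{-2}\,\|\langle x-y_l\rangle^2U_0(\sigma)\Phi\|\\
&\lesssim M\langle k\sigma-e_j\cdot b_l\rangle^{-2}\,\|\Phi\|_\Sigma .
\end{aligned}\tag{5}
$$
Integrating in $\sigma$ and using (4), we get
$$\|(\Omega(s)-1)e^{ike_j\cdot x}\Phi\|\lesssim Mk^{-1}\|\Phi\|_\Sigma\qquad(0\le s\le t),\tag{6}$$
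wherever the oscillators are placed. Therefore
$$
\begin{aligned}
\Omega(0)\Psi_0-\Psi_0&=-i\sum_j\int_0^t\Omega(s)S_j(s)\,ds+O(Mk^{-3})&&\text{by (4) and (a)}\\
&=-i\sum_j\int_0^tS_j(s)\,ds+O\big((M+M^2)k^{-3}\big)&&\text{by (6) and (b)}\\
&=\varepsilon^2\sum_jP_j+O\big((M+M^2)k^{-3}\big)&&\text{by (a) and (c).}
\end{aligned}
$$
In the last line, (a) bounds the integral of $S_j$ outside $[0,t]$. Applying $U_0(t)$ proves the theorem for $\varepsilon\le1$.

For $\varepsilon>1$ the estimate is trivial. The ratio $\|P_j\|/\mathcal N_\varepsilon$ does not depend on $\varepsilon$, and it is $O(M)$ by (b) and (c) at $\varepsilon=1$. Moreover $\mathcal N_\varepsilon\lesssim\varepsilon$ and $\|U(t)-U_0(t)\|\lesssim M$. ∎

## 3. A thin shell sweeping across the potential

The errors in Proposition 2 are controlled by the following lemma.

**Lemma 3.** *Let $c>0$, let $\rho:\mathbb R^3\to\mathbb R$ be 1-Lipschitz, and put*
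$$m_\rho(z)=\big\|\langle x\rangle^2\,\mathcal V(x-q)\,e^{-c(\rho(x)-z)^2-c|q|^2}\big\|_{L^2(\mathbb R^3_x\times\mathbb R^3_q)} .$$
*Then $\int_{\mathbb R}m_\rho(z)\,dz\le C_cM$, where $C_c$ depends only on $c$.*

**Proof.** After shifting $z$, we may assume $\rho(0)=0$. Substitute $x\to x+q$, use
$$(\rho(x+q)-z)^2+|q|^2\ge\tfrac14(\rho(x)-z)^2+\tfrac12|q|^2,$$
and integrate in $q$. This gives $m_\rho(z)\lesssim\|\langle x\rangle^2\mathcal V\,e^{-c(\rho-z)^2/4}\|_{L^2(\mathbb R^3)}$.

Let $A_L=\{L\le\langle x\rangle<2L\}$ for $L=1,2,4,\dots$. On $A_L$ we have $|\rho|\le2L$. So for $f$ supported in $A_L$, Cauchy–Schwarz gives
$$
\begin{aligned}
\Big(\int\|fe^{-c(\rho-z)^2/4}\|_2\,dz\Big)^2
&\le\int\frac{dz}{L^2+z^2}\iint(L^2+z^2)\,e^{-c(\rho(x)-z)^2/2}|f(x)|^2\,dz\,dx\\
&\lesssim L\|f\|_2^2 .
\end{aligned}
$$
Summing over $L$,
$$\int m_\rho(z)\,dz\lesssim\sum_LL^{5/2}\|\mathcal V\|_{L^2(A_L)}.\tag{7}$$

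It remains to bound this sum by a multiple of $M$. That would be immediate if (2) held with any exponent larger than 4. The rest of the proof covers the borderline decay that the hypothesis allows.

Let $w\in W^{1,1}(\mathbb R^3)$ and $\mu(\lambda)=|\{|w|>\lambda\}|$. Apply the Sobolev inequality $\|u\|_{3/2}\lesssim\|\nabla u\|_1$ to $u=\min\{(|w|-\lambda/2)_+,\lambda/2\}$. It gives
$$\lambda\,\mu(\lambda)^{2/3}\lesssim\int_{\lambda/2<|w|<\lambda}|\nabla w|.$$
Dividing by $\lambda$ and integrating, we obtain
$$\int_0^\infty\mu(\lambda)^{2/3}\,d\lambda\lesssim\|\nabla w\|_1 .\tag{8}$$

Now $w=\int_0^\infty w_\lambda\,d\lambda$ with $w_\lambda=\frac{w}{|w|}1_{\{|w|>\lambda\}}$. The inverse Fourier transforms satisfy $\|\check w_\lambda\|_\infty\le\mu(\lambda)$ and $\|\check w_\lambda\|_2=\mu(\lambda)^{1/2}$. By Minkowski's inequality,
$$\sum_LL^{-1/2}\|\check w\|_{L^2(A_L)}\lesssim\int_0^\infty\sum_L\min\{L\mu,\;L^{-1/2}\mu^{1/2}\}\,d\lambda\lesssim\|\nabla w\|_1 .\tag{9}$$
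In the last step we split the sum at $L=\mu^{-1/3}$ into two geometric series, each $O(\mu^{2/3})$, and used (8).

Apply (9) to $w=\partial^\alpha(\xi^\beta\tilde V)$ with $|\alpha|\le3$ and $|\beta|\le2$. Then $|\check w|=|x^\alpha\partial^\beta V|$ and $\|w\|_{W^{1,1}}\lesssim M$. Since $L^3\lesssim\sum_{|\alpha|\le3}|x^\alpha|$ on $A_L$, the right side of (7) is $O(M)$. ∎

## 4. Proof of Proposition 2

Fix $j$, write $e,\tau,b$ for $e_j,\tau_j,b_j$, and let $I=[\tau/2,t]$. We compute the free wave exactly, flatten its amplitude, and then freeze the slowly varying factors at the collision time $\tau$.

### Step 1. The free wave

Let
$$\gamma_s(r)=(1+is)^{-1/2}e^{-r^2/(2(1+is))},\qquad \eta_s(r)=e^{-ir^2/(2s)}\gamma_s(r).$$
Thus $\gamma_s$ is the one-dimensional free evolution of $e^{-r^2/2}$. We have $|\eta_s(r)|\le e^{-cr^2}$ for $0<s\le t$. For $s\in I$, the derivatives $\eta_s'$, $\eta_s''$ and $\partial_s\eta_s$ are also $O(e^{-cr^2})$.

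With $r=|x|$, the integral over $S^2$ in the definition of $\psi$ equals $4\pi\sin(kr)/(kr)$. Hence
$$r\psi=\kappa\,(e^{ikr}-e^{-ikr})\,\gamma_0(r),\qquad \kappa=-2i\pi^{1/4}\mathcal N_\varepsilon/v_0=O(1).$$
Since $\psi$ is radial, the odd function $r\psi$ evolves by the one-dimensional free equation. By (3), $U_0(s)\Psi_0=\psi_s\chi$ with
$$\psi_s(x)=\frac{\kappa}{|x|}\,e^{i|x|^2/(2s)}\big[\eta_s(|x|-ks)-\eta_s(|x|+ks)\big].$$

### Step 2. Flattening the amplitude

We keep the phase $e^{i|x|^2/(2s)}$ exactly, and define
$$\psi^\flat_s(x)=1_I(s)\,\frac{\kappa}{k\tau}\,e^{i|x|^2/(2s)}\,\eta_s(e\cdot x-ks).$$
We claim that
$$\int_0^t\|V_j(\psi_s-\psi_s^\flat)\chi\|\,ds\lesssim Mk^{-3}.\tag{$*$}$$

For a function $f$ of $x$ we have $\|V_jf\chi\|=\|vf\|_2$, where by (2)
$$v(x):=\|V(x-b-\cdot)\phi_0\|_2\lesssim M\langle x-b\rangle^{-4}.$$
Let $\mathcal B=\{|x-b|\le k\tau/4\}$. Since $\|\psi_s\|_2=1$, the part of $\psi_s$ outside $\mathcal B$ contributes $O(Mk^{-4})$.

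On $\mathcal B$ we have $|x|\ge3k\tau/4$. There $\eta_s(|x|+ks)=O(e^{-ck^2})$, and the same holds for $\eta_s(|x|-ks)$ when $s<\tau/2$. Since $\|v\|_2\lesssim M$, these terms also contribute $O(Mk^{-4})$.

What remains of $\psi_s-\psi_s^\flat$ is $1_I(s)\,\kappa e^{i|x|^2/(2s)}d_s(x)$, where
$$d_s=\Big(\frac{1_{\mathcal B}}{|x|}-\frac1{k\tau}\Big)\eta_s(|x|-ks)+\frac{\eta_s(|x|-ks)-\eta_s(e\cdot x-ks)}{k\tau}.$$
Both inside and outside $\mathcal B$,
$$\Big|\frac{1_{\mathcal B}}{|x|}-\frac1{k\tau}\Big|\le\frac{4|x-b|}{(k\tau)^2},\qquad 0\le|x|-e\cdot x\le\frac{|x-b|^2}{2k\tau}.$$
The second bound follows from the identity $|x-b|^2=(|x|-k\tau)^2+2k\tau(|x|-e\cdot x)$.

Put $\rho_\theta(x)=\theta|x|+(1-\theta)\,e\cdot x$. The fundamental theorem of calculus now gives, for $s\in I$,
$$|d_s(x)|\lesssim\frac{\langle x-b\rangle^2}{k^2}\Big(e^{-c(\rho_1(x)-ks)^2}+\int_0^1e^{-c(\rho_\theta(x)-ks)^2}\,d\theta\Big).$$
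Apply Minkowski's inequality in $\theta$, and then Lemma 3 to the 1-Lipschitz functions $\rho_\theta(\cdot+b)$ with $z=ks$. We get $\int_I\|V_jd_s\chi\|\,ds\lesssim Mk^{-3}$, which proves $(*)$.

### Step 3. Freezing the time: proof of (a) and (b)

For $s>0$, let $T_s=e^{-is\Delta/2}e^{i|x|^2/(2s)}$, a unitary on $L^2(\mathbb R^d)$. The kernel of the free propagator gives
$$T_sf(x)=(-is)^{-d/2}\,e^{-i|x|^2/(2s)}\,\tilde f(-x/s).\tag{10}$$
It follows that
$$T_s[f(\cdot-sp)]=e^{ip\cdot x}T_sf,\qquad \partial_sT_sf=T_s\Big(-\frac i2\Delta+\frac1s\,x\cdot\nabla+\frac d{2s}\Big)f .\tag{11}$$
We let $T_s$ act in the variable $x$. The second identity extends by density from Schwartz functions to functions of finite $\Sigma$-norm.

For $\sigma\in I$ and $z\in\mathbb R$, define
$$F_{\sigma,z}(x,y)=V(x+ze-y_j)\,\eta_\sigma(e\cdot x)\,\chi(y).$$
For $s\in I$ and $z=k(s-\tau)$ we have $V_j\psi_s^\flat\chi=\frac{\kappa}{k\tau}e^{i|x|^2/(2s)}F_{s,z}(x-kse,y)$. The first identity in (11) then gives
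$$U_0(-s)V_j\psi_s^\flat\chi=\frac{\kappa}{k\tau}\,e^{isK/\varepsilon}e^{ike\cdot x}\,T_sF_{s,z}.$$
We replace $T_sF_{s,z}$ by $T_\tau F_{\tau,z}$ and define, for all $s\in\mathbb R$,
$$S_j(s)=\frac{\kappa}{k\tau}\,e^{isK/\varepsilon}e^{ike\cdot x}\,T_\tau F_{\tau,z},\qquad z=k(s-\tau).\tag{12}$$

Let $D$ be either $\partial_\sigma$ or a derivative in $(x,y)$ of order 0, 1 or 2. Then
$$|DF_{\sigma,z}|\lesssim\mathcal V(x+ze-y_j)\,e^{-c(e\cdot x)^2-c|y|^2}.$$
Since $|z|\le|x+ze|+|e\cdot x|$, we also have
$$1+|x|+|y|+|z|\lesssim\langle x+ze\rangle\langle e\cdot x\rangle\langle y\rangle .$$
Absorb the last two factors into the Gaussian and translate $x$ by $-ze$. This yields
$$\big\|(1+|x|+|y|+|z|)^2\,DF_{\sigma,z}\big\|\lesssim m(z)\qquad(\sigma\in I),\tag{13}$$
where $m=m_\rho$ with $\rho(x)=e\cdot x$. By Lemma 3,
$$\int_{\mathbb R}m(k(s-\tau))\,ds\lesssim Mk^{-1}.\tag{14}$$

By (13), $\|F_{\tau,z}\|_\Sigma\lesssim m(z)$. The operators $T_\tau$ and $e^{isK/\varepsilon}$ are uniformly bounded in the $\Sigma$-norm, so (12) and (14) prove **(b)**.

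By (11) and (13), at fixed $z$,
$$\|T_\sigma F_{\sigma,z}\|+\|\partial_\sigma(T_\sigma F_{\sigma,z})\|\lesssim m(z)/\langle z\rangle\qquad(\sigma\in I).$$
If $s\in I$, integrate the derivative between $\tau$ and $s$, an interval of length $|z|/k$. If $s\notin I$, then $\psi_s^\flat=0$ and $|z|\ge k\min\{\tau/2,\,t-\tau\}$. In both cases
$$\|U_0(-s)V_j\psi_s^\flat\chi-S_j(s)\|\lesssim k^{-2}\,m(k(s-\tau)).$$
Together with (14) and $(*)$, this proves **(a)**.

### Step 4. The packet: proof of (c)

In (12), every oscillator other than the $j$-th is in its ground state. Let $V^{(n)}=V*(\phi_n\phi_0)\in L^1(\mathbb R^3)$. Its Fourier transform is $(2\pi)^{3/2}g_n$.

The component of $F_{\tau,z}$ along $\phi_n(y_j)\prod_{l\ne j}\phi_0(y_l)$ is $V^{(n)}(x+ze)\,\eta_\tau(x_\parallel)$. On this component, $e^{isK/\varepsilon}$ acts as the scalar $e^{ik\nu\tau+i\nu z}$. Use $ds=dz/k$ and shift $z$ by $x_\parallel$. The corresponding component of $-i\int S_j(s)\,ds$ is then
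$$-\frac{i\kappa}{k^2\tau}\,e^{ik\nu\tau+ikx_\parallel}\;T_\tau\big[h(x_\perp)\,e^{-i\nu x_\parallel}\eta_\tau(x_\parallel)\big],\tag{15}$$
where
$$h(x_\perp)=\int_{\mathbb R} e^{i\nu z}\,V^{(n)}(x_\perp+ze)\,dz .$$

The operator $T_\tau$ is the tensor product of its two-dimensional and one-dimensional versions. In the transverse plane, $\tilde h(\xi)=4\pi^2g_n(\xi-\nu e)$, so (10) gives
$$T_\tau h=\frac{4\pi^2}{-i\tau}\,e^{-i|x_\perp|^2/(2\tau)}\,g_n\Big(-\frac{x_\perp}\tau-\nu e\Big).$$
In the longitudinal variable $r=x_\parallel$, (3) gives
$$T_\tau[e^{-i\nu r}\eta_\tau]=e^{-i\tau\partial_r^2/2}[e^{-i\nu r}\gamma_\tau]=e^{-i\nu r+i\nu^2\tau/2}\,e^{-(r-\nu\tau)^2/2}.$$
Finally,
$$-\frac{i\kappa}{k^2\tau}\cdot\frac{4\pi^2}{-i\tau}=-\varepsilon^2\,\frac{8i\pi^{9/4}\mathcal N_\varepsilon}{v_0^3\tau^2}.$$
Hence (15) equals $\varepsilon^2P_{n,j}$, with $P_{n,j}$ as in (1). This proves **(c)**, and completes the proofs of Proposition 2 and Theorem 1. ∎
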